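\documentclass[12pt, leqno]{article}

\usepackage{amsmath,amsfonts,amssymb,amsthm}
\usepackage{indentfirst}
\usepackage{enumerate}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\newtheorem{prop}{Proposition}[section]
\newtheorem{defi}[prop]{Definition}
\newtheorem{lem}[prop]{Lemma}
\newtheorem{rem}[prop]{Remark}
\newtheorem{thm}[prop]{Theorem}

\newcommand{\R}{\mathbb{R}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\cb}{\mathcal{B}}
\newcommand{\cf}{\mathcal{F}}
\newcommand{\LL}{{\sf L}}
\DeclareMathOperator{\inte}{int}

\numberwithin{equation}{section}

\begin{document}

\noindent
{\Large\bf Path continuity from locality of the generator:\\[1mm]
a short resolvent proof}\\

\noindent
Claude. Autonomous unpublished manuscript

\paragraph{Abstract.}
Beznea, C\^{i}mpean and R\"ockner showed that a c\`adl\`ag right process on a Lusin space does not jump inside an open set $G$, for quasi-every starting point, once its $L^p$-generator is local in $G$ on a separating family of test functions. We give a short proof. Jumps are detected by a double time integral along the path, whose mean is computed from the Yosida approximation of the generator. Locality makes the mean tend to zero, and Fatou's lemma excludes the jumps. The argument uses no killed process, balayage, fine topology or strong Markov property. We also prove the converse part of their theorem, in an exact form. The printed statement needs two corrections, and we show by examples that it fails without either of them.\\

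\noindent
{\bf Mathematics Subject Classification (2010):} 60J35, 60J40, 60J25, 60J60, 47D07.

\tableofcontents

\section{Introduction}

The link between continuous trajectories and local operators is one of the oldest themes in the theory of Markov processes. Dynkin \cite{Dy52} and Kinney \cite{Ki53} obtained path continuity from a uniform $o(t)$ bound on the probability of moving a fixed distance in time $t$; see also Ray \cite{Ra56}. For Dirichlet forms, path continuity is equivalent to locality of the form \cite{FuOsTa11,MaRo92}, and non-sectorial versions are due to Stannat \cite{St99} and Trutnau \cite{Tr03}. Bakry and \'Emery \cite{BaEm85} rely instead on the square field operator, which calls for an algebra of test functions. For recent work on the localization of generators through the Dynkin operator, see Kunze and Mui \cite{KuMu26}.

The main theorem of Beznea, C\^{i}mpean and R\"ockner \cite[Theorem 3.6]{BCR} needs no uniform bound, no form and no algebra. It says that a condition ${\rm Loc}_m(G)$ on the generator $\LL$ in $L^p(m)$ makes the process a diffusion in $G$, $m$-quasi-everywhere. Theirs is the only proof we know in this generality. It passes to the process killed on leaving $G$, represents a jump time as a hitting time, and applies Dynkin's formula at that time. A test function is thus evaluated at a random time, so an identity known only almost everywhere must first be improved to one valid quasi-everywhere. This improvement and the return from the killed process take Propositions 2.3 and 2.8, Corollary 2.9 and Lemmas 3.2 and 3.3 of \cite{BCR}, together with results on balayage, polar sets and the fine topology.

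These steps can be dropped if the test function is only integrated in time. Let $u\geq 0$, suppose that $u$ and $\LL u$ vanish on a set $A$, and for a fixed $\beta>0$ put
\begin{equation}\label{eq:Z}
Z_\alpha:=\alpha^2\int_0^\infty e^{-\beta s}1_A(X_s)\int_s^\infty e^{-\alpha(r-s)}u(X_r)\,dr\,ds .
\end{equation}
One jump from $A$ into $[u>0]$ keeps $Z_\alpha$ away from zero as $\alpha\to\infty$. On the other hand, the mean of $Z_\alpha$ is the $\beta$-potential of $1_A\,\alpha U_\alpha \LL u$, and this function tends to $1_A\LL u=0$ in $L^p(m)$. So there is no such jump, for almost every starting point. Restarting the process at small deterministic times then gives the result quasi-everywhere, with an explicit exceptional set.

The ingredients have classical ancestors. The integral \eqref{eq:Z} is a resolvent analogue of the Dynkin--Kinney count of large increments along a grid. The off-diagonal limit of $\alpha^2U_\alpha$ produces the jumping measure in the Beurling--Deny formula \cite[Section 3.2]{FuOsTa11}, and expressing the law of a jump by a potential goes back to Ikeda and Watanabe \cite{IkWa62}. Restarting at small times is the usual reason why the probability of a path property is excessive, as in \cite[Proposition 2.3]{BCR}. From \cite{BCR} we also keep the rational level placed between the two ends of a jump and, for the converse only, the use of Dynkin's formula. Our contribution is the observation that \eqref{eq:Z} proves the direct assertion in its full generality.

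Read literally, \cite[Theorem 3.6]{BCR} is false at two points. First, for a nest of open sets, the test functions have to separate the points of the \emph{closures} of these sets, which is how the hypothesis is used in the proof given there. Second, the converse overlooks the jump by which the process may leave $G$; we give the necessary and sufficient condition under which its conclusion holds. Apart from these two corrections we prove the theorem as stated.

Section \ref{s:prelim} fixes the setting and states the two facts on which the proof rests. The theorem is in Section \ref{s:main}, the two counterexamples are in Section \ref{s:examples}, and the proofs are in Section \ref{s:proofs}. The Appendix lists the textbook results that are used. No result of \cite{BCR} is needed.

\section{The framework and preliminary results}\label{s:prelim}

\paragraph{Right processes and diffusions.}
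The setting is that of \cite{BCR}. The state space $E$ is a Lusin topological space with Borel $\sigma$-algebra $\cb$, and $X=(\Omega,\cf,\cf_t,X_t,\theta_t,\PP^x)$ is a right process on $E$, taken with its augmented natural filtration. Its paths are c\`adl\`ag in $E$ before the lifetime $\zeta$; after discarding a set which is null for all $\PP^x$, this holds for every path. Functions on $E$ vanish at the cemetery $\Delta$, and $X_\infty:=\Delta$. The resolvent
\[
U_\alpha f(x)=\EE^x\Big\{\int_0^\infty e^{-\alpha t}f(X_t)\,dt\Big\},\qquad \alpha>0,
\]
consists of kernels on $(E,\cb)$. We write $T_B:=\inf\{t>0:X_t\in B\}$, and $\inte B$ for the interior of $B$.

Let $m$ be a $\sigma$-finite measure on $E$. A set $N\in\cb$ is \emph{$m$-inessential} if $m(N)=0$ and $\PP^x(T_N<\infty)=0$ for all $x\in E\setminus N$. A property holds \emph{$m$-q.e.} if it holds outside such a set.

\begin{defi}\label{defi:diffusion}
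Let $G\subset E$ be open, and let $I_G\subset(0,\zeta)$ be the interior of the random set $\{t>0:X_t\in G\}$.
\begin{enumerate}[(i)]
\item $X$ is a {\rm diffusion in $G$} under $\PP^x$ if, $\PP^x$-a.s., $X_{t-}=X_t$ for all $t\in I_G$.
\item The killed process $X^G$ is a {\rm diffusion} under $\PP^x$, $x\in G$, if the path of $X$ is $\PP^x$-a.s. continuous on $[0,T_{E\setminus G}\wedge\zeta)$.
\end{enumerate}
The qualifiers $m$-a.e. and $m$-q.e. refer to the starting point $x$.
\end{defi}

In \cite[Definitions 2.4 and 2.6]{BCR} the set of times in (i) is built from successive entrance and exit times. It is a union of open intervals during which the path is in $G$. Hence it is contained in our $I_G$, and (i) implies the property defined there. Nothing is required of a path for which the set is empty.

\paragraph{Resolvents and generators.}
Throughout, the resolvent is strongly continuous on $L^p(m)$ for some $1\leq p<\infty$. That is, for some $\alpha_0\geq0$ the kernels $U_\alpha$, $\alpha>\alpha_0$, act as bounded operators on $L^p(m)$, and $\alpha U_\alpha f\to f$ in $L^p(m)$ as $\alpha\to\infty$ for each $f\in L^p(m)$. The generator $\LL=\LL^m_p$ has domain $D(\LL)=U_\alpha(L^p(m))$ and is determined by
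\begin{equation}\label{eq:gen}
u=U_\alpha(\alpha u-\LL u),\qquad u\in D(\LL),\ \alpha>\alpha_0 .
\end{equation}
We fix $\beta>\alpha_0$ once and for all.

The first preliminary fact is standard.

\begin{lem}\label{lem:null}
Let $M\in\cb$ with $m(M)=0$. Then $N:=[U_\beta1_M>0]$ is $m$-inessential, and for each $x\in E\setminus N$ we have $\PP^x(X_s\in M)=0$ for Lebesgue-a.e. $s>0$.

\medskip
\noindent{Proof in Section \ref{pf:1}.}
\end{lem}

The second one carries the proof. It involves no topology.

\begin{prop}\label{prop:jump}
Let $u\geq0$ be a Borel function in $D(\LL)$, and let $A\in\cb$ be such that $u=\LL u=0$ $m$-a.e. on $A$. Then there is an event $\Lambda(u,A)\in\cf$, which is $\PP^x$-null for $m$-a.e. $x$, containing every path that satisfies, for some $t>\delta>0$,
\begin{equation}\label{eq:jump}
X_s\in A\ \text{ for all } s\in(t-\delta,t)\qquad\text{and}\qquad u(X_r)\geq\delta\ \text{ for all } r\in(t,t+\delta).
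\end{equation}

\noindent{Proof in Section \ref{pf:1}.}
\end{prop}

\section{The main result}\label{s:main}

An \emph{$m$-nest} is an increasing sequence $(F_i)_{i\geq1}$ of subsets of $E$, all closed or all open, such that $\sup_iT_{E\setminus F_i}\geq\zeta$ holds $\PP^x$-a.s. for $m$-a.e. $x$. A real function is \emph{$m$-quasi-continuous} if, for some $m$-nest, its restriction to each $\overline{F_i}$ is continuous.

\begin{defi}[cf. {\cite[Definition 3.4]{BCR}}]\label{defi:loc}
Let $G\subset E$ be open. Condition ${\rm Loc}_m(G)$ asks for an $m$-nest $(F_i)$, bounded Borel functions $f_n\geq0$, $n\geq1$, whose restrictions to each $\overline{F_i}$ are continuous, and continuous functions $\varphi_k:\R\to\R_+$, $k\geq 1$, such that:
\begin{enumerate}[(a)]
\item If $x\in\bigcup_i\overline{F_i}\cap\overline G$, $y\in G$ and $x\neq y$, then $f_n(x)<f_n(y)$ for some $n$.
\item $\varphi_k(r)\nearrow r^+$ for all $r\in\R$, and $\mathcal C:=\{\varphi_k(f_n-\varepsilon):n,k\geq1,\ \varepsilon\in\R_+\}\subset D(\LL)$.
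\item For all $u\in\mathcal C$ and $i\geq1$, the function $\LL u$ vanishes $m$-a.e. on $[u=0]\cap G\cap F_i$ if the nest is closed, and $m$-a.e. on $\inte[u=0]\cap G\cap F_i$ if the nest is open.
\end{enumerate}
\end{defi}

\begin{thm}[cf. {\cite[Theorem 3.6]{BCR}}]\label{thm:main}
Let $G\subset E$ be open.
\begin{enumerate}[(i)]
\item Under ${\rm Loc}_m(G)$, the process $X$ is a diffusion in $G$ $m$-q.e.
\item Assume that $X^G$ is a diffusion $m$-a.e. on $G$, and let $u\in D(\LL)$ be $m$-quasi-continuous. Put
\[
D:=\inte[u=0]\cap G,\qquad T:=T_{E\setminus D}\wedge\zeta,\qquad J:=\{T<\zeta,\ X_{T-}\neq X_T,\ X_T\notin G\}.
\]
Then $\LL u=0$ $m$-a.e. on $D$ if and only if
\begin{equation}\label{eq:exit}
\EE^x\{e^{-\beta T}u(X_T);J\}=0\quad\text{for $m$-a.e. }x\in D.
\end{equation}
In particular, $\LL u=0$ $m$-a.e. on $D$ in each of the following cases:
\begin{enumerate}
\item[-] $G=E$;
\item[-] for $m$-a.e. $x\in G$, the path is $\PP^x$-a.s. continuous at $T_{E\setminus G}$ on $\{T_{E\setminus G}<\zeta\}$;
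\item[-] $u=0$ on $E\setminus G$.
\end{enumerate}
\end{enumerate}

\noindent{Proof in Section \ref{pf:2}.}
\end{thm}

\begin{rem}\label{rem:compare}
\begin{enumerate}[(i)]
\item In \cite{BCR}, condition (a) is printed with $F_i$ in place of $\overline{F_i}$. For closed nests this is the same condition. For open nests, Step I of the proof in \cite{BCR} applies it to a left limit which is only known to lie in $\overline{F_i}$. Section \ref{ex:closure} shows that the closure is needed. Under the printed wording, our proof still excludes all jumps at times $t\in I_G$ with $X_{t-}\in\bigcup_iF_i$.
\item In \cite{BCR}, the converse is asserted without \eqref{eq:exit}, and Section \ref{ex:exit} gives a counterexample. Being an equivalence, Theorem \ref{thm:main}, (ii) covers every case in which the printed conclusion is true.
\item The exceptional set obtained in Theorem \ref{thm:main}, (i) is $[U_\beta1_M>0]$ for an $m$-null set $M$. So the conclusion holds at each $x$ with $U_\beta(x,\cdot)\ll m$.
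\end{enumerate}
\end{rem}

\section{Examples}\label{s:examples}

\subsection{A jump from the boundary of an open nest}\label{ex:closure}

Let $E=(-\infty,0]\cup[1,\infty)$ with Lebesgue measure $m$, and let $G=E\setminus\{0\}$. Put $\pi(x)=x$ for $x\leq0$ and $\pi(x)=x-1$ for $x\geq1$. Then $\pi$ is continuous and maps $G$ bijectively onto $\R$. Let $0$ be a trap and, for a starting point $x\in G$, define $X_t\in G$ by $\pi(X_t)=\pi(x)+t$. This deterministic motion is a c\`adl\`ag right process, and $\pi$ identifies $\LL$ with the derivative on $W^{1,p}(\R)$.

The sets $F_i:=G$ form an open $m$-nest. Choose $0\leq\psi_n\in C_c^\infty(\R)$ such that for all $a\neq b$ some $n$ has $\psi_n(a)<\psi_n(b)$. Put $f_n:=\psi_n\circ\pi$, and let $\varphi_k(r):=re^{-1/(kr)}$ for $r>0$ and $\varphi_k(r):=0$ otherwise. Conditions (b) and (c) hold, and so does (a) with $F_i$ in place of $\overline{F_i}$. Yet the path from any $x<0$ stays in $G$ forever and has $X_{t-}=0$, $X_t=1$ at $t=|x|$.

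\subsection{A jump out of $G$}\label{ex:exit}

Let $E=\{0,1\}$ with counting measure, let $X$ change state at rate one, and let $G=\{0\}$. The killed process is constant during its lifetime, so it is a diffusion. The continuous function $u=1_{\{1\}}$ has $D=\{0\}$, but $\LL u(0)=1$. Here the expectation in \eqref{eq:exit} equals $1/(1+\beta)$. The step of \cite{BCR} that fails is the claim that the balayage of $u$ on $E\setminus D$ vanishes.

\section{Proofs}\label{s:proofs}

The labels (A1)--(A4) refer to the Appendix.

\subsection{Proofs for Section \ref{s:prelim}}\label{pf:1}

\begin{proof}[\textit{\textbf{Proof of Lemma \ref{lem:null}}}]
Since $1_M=0$ in $L^p(m)$, the Borel set $N$ is $m$-null. Let $x\in E\setminus N$. Then $\int_0^\infty e^{-\beta s}\PP^x(X_s\in M)\,ds=0$, which is the last assertion. Moreover,
\[
\EE^x\{U_\beta1_M(X_t)\}\leq e^{\beta t}U_\beta1_M(x)=0,\qquad t\geq0 .
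\]
So, $\PP^x$-a.s., $U_\beta1_M(X_t)$ vanishes for all rational $t$, and by (A2) for all $t$. Thus $T_N=\infty$ $\PP^x$-a.s.
\end{proof}

\begin{proof}[\textit{\textbf{Proof of Proposition \ref{prop:jump}}}]
Define $Z_\alpha$ by \eqref{eq:Z}. Tonelli's theorem and the Markov property at the fixed time $s$ give
\[
\EE^x\{Z_\alpha\}=U_\beta g_\alpha(x)\quad\text{for all }x\in E,\qquad\text{where } g_\alpha:=1_A\,\alpha^2U_\alpha u .
\]
By \eqref{eq:gen} we have $\alpha^2U_\alpha u=\alpha u+\alpha U_\alpha\LL u$ in $L^p(m)$. Since $u=\LL u=0$ $m$-a.e. on $A$,
\[
g_\alpha=1_A\,\alpha U_\alpha\LL u\longrightarrow 1_A\LL u=0\quad\text{in }L^p(m)\text{ as }\alpha\to\infty .
\]
Hence $U_\beta g_\alpha\to0$ in $L^p(m)$, and therefore $m$-a.e. along some sequence $\alpha_j\to\infty$. By Fatou's lemma, the event
\[
\Lambda(u,A):=\{\liminf_j Z_{\alpha_j}>0\}
\]
is $\PP^x$-null for $m$-a.e. $x$. A path satisfying \eqref{eq:jump} belongs to this event, because for such a path
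\[
Z_\alpha\geq\delta e^{-\beta t}\,\alpha^2\int_{t-\delta}^t\int_t^{t+\delta}e^{-\alpha(r-s)}\,dr\,ds
=\delta e^{-\beta t}(1-e^{-\alpha\delta})^2\longrightarrow\delta e^{-\beta t}>0. \qedhere
\]
\end{proof}

\subsection{Proofs for Section \ref{s:main}}\label{pf:2}

\begin{proof}[\textit{\textbf{Proof of Theorem \ref{thm:main}, (i)}}]
Let $\Gamma$ be the set of paths with $X_{t-}\neq X_t$ for some $t\in I_G$.

\medskip
\noindent{\bf Step I: almost every starting point.}
Consider the countably many pairs
\[
u=\varphi_k(f_n-\varepsilon),\qquad A=[f_n<\varepsilon]\cap G\cap\bigcup_iF_i,\qquad n,k\geq1,\ \varepsilon\in\mathbb Q_+ .
\]
By (b), $0\leq u\in D(\LL)$ and $A\subset[u=0]$. If the nest is open, then $A$ is open, because $f_n$ is continuous on each $F_i$; so in this case $A\subset\inte[u=0]$. In both cases (c) gives $\LL u=0$ $m$-a.e. on $A$, and Proposition \ref{prop:jump} applies. Hence the event
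\[
\Lambda:=\{\sup_iT_{E\setminus F_i}<\zeta\}\cup\bigcup_{(u,A)}\Lambda(u,A)
\]
is $\PP^x$-null for all $x\in E\setminus M$, where $M\in\cb$ and $m(M)=0$.

We claim that $\Gamma\subset\Lambda$. Take a path with $\sup_iT_{E\setminus F_i}\geq\zeta$ which jumps at some $t\in I_G$. On a neighbourhood of $t$ it stays in one set $F_i\cap G$, so $X_{t-}\in\overline{F_i}\cap\overline G$ and $X_t\in G$. By (a) and (b) we can choose $n$, a rational $\varepsilon>0$ and $k$ such that
\[
f_n(X_{t-})<\varepsilon<f_n(X_t)\qquad\text{and}\qquad\varphi_k(f_n(X_t)-\varepsilon)>0 .
\]
Since $f_n$ is continuous on $\overline{F_i}$ and $\varphi_k$ is continuous, \eqref{eq:jump} holds for the corresponding pair $(u,A)$ and all small $\delta$. So the path belongs to $\Lambda(u,A)$, which proves the claim.

\medskip
\noindent{\bf Step II: quasi-every starting point.}
Let $N$ be the $m$-inessential set attached to $M$ by Lemma \ref{lem:null}, and let $x\in E\setminus N$. Choose $s_j\searrow0$ with $\PP^x(X_{s_j}\in M)=0$. If $\omega$ jumps at $t\in I_G(\omega)$ and $s_j<t$, then $s_j<\zeta(\omega)$ and $\theta_{s_j}\omega\in\Gamma\subset\Lambda$. So $\Gamma$ is covered by the events $\{s_j<\zeta\}\cap\theta_{s_j}^{-1}\Lambda$. By (A1), the $j$-th of them has probability
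\[
\EE^x\{\PP^{X_{s_j}}(\Lambda);\,s_j<\zeta\}\leq\PP^x(X_{s_j}\in M)=0. \qedhere
\]
\end{proof}

\begin{proof}[\textit{\textbf{Proof of Theorem \ref{thm:main}, (ii)}}]
Let $f$ be a Borel version of $\beta u-\LL u$. Outside an $m$-null set we have $U_\beta|f|<\infty$ and $u=U_\beta f$. Also $f=-\LL u$ $m$-a.e. on $D$. Below, statements about paths hold $\PP^x$-a.s. for $m$-a.e. $x\in D$. As $D$ is open, we have $T>0$ and $X_t\in D$ for $t<T$. Put
\[
Y_t:=\int_0^{t\wedge T}e^{-\beta s}f(X_s)\,ds,\qquad w(x):=\EE^x\{Y_\infty\}.
\]

\medskip
\noindent{\bf Step I: the expectation in \eqref{eq:exit} equals $-w(x)$ for $m$-a.e. $x\in D$.}
By Lemma \ref{lem:null} and Fubini's theorem, $u(X_t)=U_\beta f(X_t)$ for a.e. $t$. Both sides are right continuous on $(0,\infty)$, by quasi-continuity and by (A2), (A3) respectively. So they agree for all $t>0$, and (A3) yields
\[
0=u(x)=w(x)+\EE^x\{e^{-\beta T}u(X_T)\}.
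\]
It remains to see that $u(X_T)=0$ off $J$. This is clear if $T=\zeta$. If $T<\zeta$ and $X_T\in G$, then $T<T_{E\setminus G}$ by right continuity, so $X_{T-}=X_T$ because $X^G$ is a diffusion. Thus $X_{T-}=X_T$ on all of $\{T<\zeta\}\setminus J$. There, quasi-continuity gives $u(X_T)=\lim_{t\nearrow T}u(X_t)=0$.

\medskip
\noindent{\bf Step II: $w=0$ $m$-a.e. on $D$ if and only if $f=0$ $m$-a.e. on $D$.}
The ``if'' part follows from Lemma \ref{lem:null}. Suppose that $w=0$ $m$-a.e. on $D$. By (A1) and Lemma \ref{lem:null}, for a.e. $t$,
\[
\EE^x\{Y_\infty\mid\cf_t\}=Y_t+1_{\{t<T\}}e^{-\beta t}w(X_t)=Y_t .
\]
The process $Y$ is continuous, and its total variation has mean at most $U_\beta|f|(x)<\infty$. By dominated convergence it is therefore a martingale, and by (A4) it vanishes. Hence $f(X_s)=0$ for a.e. $s<T$. For $h:=|f|\wedge1\in L^p(m)$ this gives
\[
\alpha U_\alpha h(x)\leq\EE^x\{e^{-\alpha T}\}\longrightarrow0\quad\text{as }\alpha\to\infty,\quad\text{for $m$-a.e. }x\in D .
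\]
Since $\alpha U_\alpha h\to h$ in $L^p(m)$, we get $f=0$ $m$-a.e. on $D$.

\medskip
The two steps prove the equivalence. Finally, $T=T_{E\setminus G}$ on $J$. So $J$ is a null event in the first two listed cases, and $u(X_T)=0$ on $J$ in the third.
\end{proof}

\section{Appendix: Basic facts on right processes and martingales}

The first three facts are among the defining properties of a right process and their first consequences; see \cite{Sh88}. The fourth is \cite[Chapter IV, Proposition 1.2]{ReYo99}. The proof of Theorem \ref{thm:main}, (i) uses only (A1) and (A2).

\begin{enumerate}
\item[(A1)] Hitting times of Borel sets are stopping times. If $Z\geq0$ is $\cf$-measurable, then $x\mapsto\EE^x\{Z\}$ is universally measurable, and $\EE^x\{Z\circ\theta_t\mid\cf_t\}=\EE^{X_t}\{Z\}$ for each fixed $t\geq0$.

\item[(A2)] If $g\geq0$ is Borel, then $t\mapsto U_\beta g(X_t)\in[0,\infty]$ is $\PP^x$-a.s. right continuous for every $x\in E$.

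\item[(A3)] (Dynkin's formula.) Let $f$ be Borel with $U_\beta|f|(x)<\infty$. Then, $\PP^x$-a.s., $U_\beta|f|(X_t)<\infty$ for all $t$. For every stopping time $T$,
\[
U_\beta f(x)=\EE^x\Big\{\int_0^Te^{-\beta s}f(X_s)\,ds\Big\}+\EE^x\{e^{-\beta T}U_\beta f(X_T)\},
\]
and both expectations converge absolutely.

\item[(A4)] A continuous martingale with paths of finite variation is a.s. constant.
\end{enumerate}

\end{document}
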